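\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\sc #1:}\ }{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\wl}{\underline{w}}
\newcommand{\wu}{\overline{w}}
\newcommand{\Wl}{\underline{W}^\Delta}
\newcommand{\Wu}{\overline{W}^\Delta}
\newcommand{\rf}{\par\noindent\hangindent=2em\hangafter=1 }

\title{\sc Free-Riding in Bandit Games:\\ A Short Proof of the H\"orner--Klein--Rady Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
H\"orner, Klein and Rady (2022) determine the highest and lowest average equilibrium payoffs of a L\'evy bandit game in the limit of frequent actions. This paper gives a short, self-contained proof of their theorem. A single explicit pair of reward and punishment payoffs covers both Brownian and inconclusive Poisson learning, and a first-passage argument reduces its verification to estimates at two beliefs. Conclusive news is handled by a one-shot game whose continuation payoff is the single-agent value.

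\medskip\noindent
{\em JEL} {\sc Classification Numbers:} C73, D83.
\end{abstract}

\section{Introduction}

This paper reproves, in full and by a shorter route, the main theorem of H\"orner, Klein and Rady (2022), henceforth HKR. The theorem concerns players who face identical two-armed bandits, see one another's results, and revise their actions at short intervals. The best equilibrium is asymptotically efficient if learning has a Brownian component. Under pure Poisson learning, it has all players experiment down to a belief given by an explicit equation. The worst equilibrium leaves each player with what he could earn alone. Strongly symmetric equilibria approach both extremes.

HKR's proof runs through six propositions and sixteen lemmas.\footnote{These are their Propositions 4--9 and Lemmas A.1--A.9 and B.1--B.7. Numbering follows arXiv:1910.08953.} Much of the work arises because their punishment payoff is the value of a dynamic program, which has to be bounded and, in the Poisson case, shown to converge. Conclusive news takes a further argument based on expansions of a mixed Markov equilibrium. Four observations remove most of this work.

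First, the punishment payoff can be chosen rather than computed. With public randomization, a payoff need only lie between what a deviator can secure and what the reward can deliver. We take the minimum of two closed-form functions: the value of a single agent whose risky arm is slightly subsidized, and the payoff from joint experimentation that stops slightly too early.

Second, beliefs never jump down. They cannot fall below a threshold without visiting it, so the strong Markov property extends a one-period inequality from the threshold to all more optimistic beliefs. Brownian and inconclusive Poisson learning then differ only in the estimate of two expectations.

Third, under conclusive news, consider the one-shot game in which every outcome is followed by the single-agent value. Near the cutoff, this game has a symmetric equilibrium that pays enough more than that value to be worth a period's wait. The surplus is all that a punishment needs, and its existence follows from convexity.

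Fourth, to bound arbitrary equilibria, we add up the incentive constraints of all players, including those who do not experiment. The event that nobody experiments drops out, so mixed strategies need no separate treatment.

The theorem is HKR's, and only the proof is new. We do not revisit their comparative statics or their functional equations. None of their results is assumed: the proof relies on Bayes' rule, the strong Markov property, discounted dynamic programming and the one-shot deviation principle.

The model descends from Bolton and Harris (1999), Keller, Rady and Cripps (2005) and Keller and Rady (2010), and the closed-form benchmarks from these papers and Cohen and Solan (2013). The only earlier proof of the theorem known to us is HKR's, whose Poisson part goes back to H\"orner, Klein and Rady (2014). We keep several of its ideas: a two-phase automaton with random forgiveness, the use of cutoff payoffs as sub- and supersolutions, the role of a convex kink under Brownian learning, the analysis of the last experiment under Poisson learning, and the concavity argument that locates the threshold. In particular, their Lemma A.4 bounds the punishment payoff with the help of a second cutoff payoff; here a function of that kind is itself the punishment payoff. For conclusive news, Heidhues, Rady and Strack (2015) show that equilibrium experimentation ends at the single-agent cutoff.

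The other tools are standard. Proposition \ref{prop:gen} is a version of self-generation (Abreu, Pearce and Stacchetti, 1990) for strongly symmetric play (Abreu, 1986; Cronshaw and Luenberger, 1994). Working with likelihood ratios under one hypothesis is customary in sequential analysis (Peskir and Shiryaev, 2006), and first-passage arguments are customary for L\'evy processes with one-sided jumps (Bertoin, 1996, Chapter VII).

Sections \ref{sec:model}--\ref{sec:game} set out the model, the benchmarks and the discrete game. Section \ref{sec:result} states the theorem, Section \ref{sec:constr} presents the four propositions that yield it, and Section \ref{sec:concl} concludes. Auxiliary results are in Appendix \ref{app:aux}, and the remaining proofs in Appendix \ref{app:proofs}.

\section{The Model}\label{sec:model}

Each of $N\ge2$ players has a safe and a risky arm and discounts at rate $r>0$. The safe arm pays $s>0$ per unit of time. All risky arms have the same unobserved type $\theta\in\{0,1\}$, which equals 1 with prior probability $p$. While in use, a risky arm pays the increments of
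\[
\alpha_\theta t+\sigma Z_t+hJ_t,
\]
where $Z$ is a standard Brownian motion and $J$ a Poisson process with intensity $\lambda_\theta$. Given $\theta$, all these processes are independent. The mean flow payoff is $m_\theta=\alpha_\theta+\lambda_\theta h$. As in HKR,
\[
m_0<s<m_1,\qquad \sigma>0,\qquad h>0,\qquad \lambda_1\ge\lambda_0\ge0 .
\]
Actions and payoffs are public, so the players share a posterior belief.

Write $\rho=(\alpha_1-\alpha_0)^2/\sigma^2$, $\nu=\lambda_1-\lambda_0$ and $\beta=\lambda_0/\lambda_1$, with $\beta=1$ if $\lambda_1=0$. Since $m_1>m_0$, at least one of $\rho$ and $\nu$ is positive. At belief $p$, the risky arm has expected flow payoff $m(p)=pm_1+(1-p)m_0$ and opportunity cost $c(p)=s-m(p)$. Lump sums arrive at the expected rate $\lambda(p)=p\lambda_1+(1-p)\lambda_0$ and move the belief to $j(p)=\lambda_1p/\lambda(p)$.

\section{Cutoff Payoffs in Continuous Time}\label{sec:cont}

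For $M\in\{1,N\}$, let $\mu_M$ be the positive root of
\[
\frac\rho2\,\mu(\mu+1)+\nu\mu+\lambda_0\beta^\mu-\lambda_0=\frac rM ,
\]
and put
\[
p_M^*=\frac{\mu_M(s-m_0)}{(\mu_M+1)(m_1-s)+\mu_M(s-m_0)} .
\]
For a cutoff $\hat p$, define $V_{M,\hat p}(p)=s$ if $p\le\hat p$, and
\[
V_{M,\hat p}(p)=m(p)+c(\hat p)\,\frac{1-p}{1-\hat p}\left(\frac{(1-p)\,\hat p}{p\,(1-\hat p)}\right)^{\mu_M}
\]
if $p>\hat p$. This is the continuous-time payoff of $M$ players who all experiment exactly when the belief exceeds $\hat p$. The function $V_M^*=V_{M,p_M^*}$ is the value of a single agent for $M=1$ and of a utilitarian planner for $M=N$ (Cohen and Solan, 2013; HKR, Section 3). The proof uses only the formulas, not these interpretations.

\section{The Discrete Game}\label{sec:game}

Actions are chosen at dates $0,\Delta,2\Delta,\ldots$ and held fixed in between. Let $\delta=e^{-r\Delta}$. Before each choice, the players know all past actions and the payoff paths of the risky arms that were used, and they observe a fresh public draw from the uniform distribution. They may also randomize privately. With $k_{n,i}=1$ if player $n$ plays risky in period $i$ and $k_{n,i}=0$ otherwise, his payoff is
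\[
(1-\delta)\,\Ex\sum_{i\ge0}\delta^i\left[(1-k_{n,i})s+k_{n,i}m_\theta\right].
\]

In a perfect Bayesian equilibrium (PBE), beliefs are computed from the observed payoff paths by Bayes' rule, and every player's strategy is optimal after every history. A strongly symmetric equilibrium (SSE) is a PBE that prescribes the same, possibly mixed, action to all players after every history.

\section{Main Result}\label{sec:result}

Let $\Wu_{\rm PBE}(p)$ and $\Wl_{\rm PBE}(p)$ be the supremum and infimum of the players' average payoff over all PBEs with prior $p$. Define $\Wu_{\rm SSE}(p)$ and $\Wl_{\rm SSE}(p)$ likewise.

\begin{thm}[HKR, Theorem 1]\label{thm}
{\rm(i)} For some $\hat p\in[p_N^*,p_1^*]$, as $\Delta\to0$ and uniformly on $[0,1]$,
\[
\Wu_{\rm PBE},\ \Wu_{\rm SSE}\ \to\ V_{N,\hat p}
\qquad\text{and}\qquad
\Wl_{\rm PBE},\ \Wl_{\rm SSE}\ \to\ V_1^* .
\]
{\rm(ii)} For $\rho>0$, the threshold is $\hat p=p_N^*$, so that $V_{N,\hat p}=V_N^*$.

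\noindent{\rm(iii)} For $\rho=0$, it is the only solution in $[p_N^*,p_1^*]$ of
\begin{equation}\label{eq:phat}
N\lambda(\hat p)\left[V_{N,\hat p}(j(\hat p))-s\right]-(N-1)\lambda(\hat p)\left[V_1^*(j(\hat p))-s\right]=rc(\hat p).
\end{equation}
In this case, $\hat p=p_N^*$ is equivalent to $j(p_N^*)\le p_1^*$, and $\hat p=p_1^*$ is equivalent to $\lambda_0=0$.
\end{thm}

Propositions \ref{prop:main} and \ref{prop:concl} below construct SSEs that approach the two limits. Proposition \ref{prop:upper} shows that no PBE does better when $\rho=0$. The remaining bounds come from the planner's and the single agent's problems.

\section{Construction of Equilibria}\label{sec:constr}

At $p=0$, playing safe is dominant and every payoff in the theorem equals $s$. For $p>0$, we replace the belief by the \emph{state} $x$, and a payoff $V$ by the \emph{normalized payoff} $v$, where
\begin{equation}\label{eq:norm}
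x=\frac{s-m_0}{m_1-s}\cdot\frac{1-p}{p}\in[0,\infty),\qquad v=\frac{V-s}{p\,(m_1-s)} .
\end{equation}
High states are pessimistic. Appendix \ref{app:beliefs} shows that in these units the safe arm pays 0, the risky arm pays
\[
g(x)=1-x,
\]
and expectations are taken conditional on $\theta=1$. Experimentation of total duration $t$ multiplies the state by
\[
L_t=\exp\left\{\sqrt\rho\,Z_t+(\nu-\rho/2)t\right\}\beta^{J_t},
\]
where $J$ has intensity $\lambda_1$ and $0^0=1$. For a function $\phi$ of the state, write
\[
P_t\phi(x)=\Ex\,\phi(xL_t),\qquad \E_K=P_{K\Delta},\qquad T_K\phi=(1-\delta)g+\delta\,\E_K\phi .
\]
Thus $T_K\phi$ is the payoff of one of $K$ experimenting players when the continuation payoff is $\phi$. These operators are monotone, and they map nonincreasing functions to nonincreasing functions.

Let $\gamma_M=1+\mu_M$. The cutoff $p_M^*$ becomes $x_M^*=\gamma_M/(\gamma_M-1)$, with $1<x_1^*<x_N^*$. For $a\in(1,x_M^*]$, the payoff of the cutoff $a$ becomes
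\[
v_{M,a}=f_{M,a}\,\mathbf 1_{[0,a]},\qquad\text{where}\quad f_{M,a}(x)=g(x)+(a-1)(x/a)^{\gamma_M}.
\]
We write $v_M^*=v_{M,x_M^*}$. We let $\hat x=x_N^*$ if $\rho>0$; if $\rho=0$, we let $\hat x$ be the state that solves \eqref{eq:phat} (see Lemma \ref{lem:thresh}). Finally, $w$ denotes the value of a single agent in the discrete problem. From now on, all payoffs are normalized. ``For small $\Delta$'' means for all $\Delta$ below a bound that may depend on constants already chosen, but not on the state.

Both constructions rest on the following criterion.

\begin{prop}\label{prop:gen}
Let $\wl\le\wu$ be bounded Borel functions. Suppose that at every state $x$, each of the two numbers $y=\wl(x)$ and $y=\wu(x)$ satisfies one of the following conditions:
\begin{itemize}
\item[\rm(R)] $\max\{T_N\wl(x),\ \delta\E_{N-1}\wl(x)\}\le y\le T_N\wu(x)$;
\item[\rm(S)] $\max\{\delta\wl(x),\ T_1\wl(x)\}\le y\le\delta\wu(x)$;
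\item[\rm(M)] $y$ is the payoff of a symmetric equilibrium, with a mixing probability that is Borel in $x$, of the one-shot game in which, against $K$ experimenting opponents, risky pays $T_{K+1}\wl(x)$ and safe pays $\delta\E_K\wl(x)$.
\end{itemize}
Then $\wl(x)$ and $\wu(x)$ are SSE payoffs at every initial state $x$.
\end{prop}

Under (R) everybody plays risky, and under (S) everybody plays safe. In either case, one lower bound on $y$ deters deviations. The other two bounds ensure that a lottery between the continuation payoffs $\wl$ and $\wu$ can deliver exactly $y$.

\subsection{Brownian or Inconclusive Poisson Learning ($\rho>0$ or $\lambda_0>0$)}

\begin{prop}\label{prop:main}
Let $\rho>0$ or $\lambda_0>0$, and let $\varepsilon>0$. For small $\Delta$, there are SSE payoff functions $\wu\ge v_{N,\hat x}-\varepsilon$ and $\wl\le v_1^*+\varepsilon$.
\end{prop}

Take cutoffs $a'<a$ just below $\hat x$ and a small subsidy $\eta>0$. The payoffs are
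\[
\wu=\mathbf 1_{[0,a)}\,T_Nv_{N,a},\qquad
\wl(x)=\min\left\{(1+\eta)\,v_1^*\Big(\frac{x}{1+\eta}\Big),\ v_{N,a'}(x)\right\}.
\]
The first term in the minimum keeps the punishment close to the single-agent value. The second takes over near $x=0$, where players cannot be kept from experimenting. It also keeps the punishment strictly below the reward at intermediate states. The only tight constraint is therefore the one at $a$, and it holds because $a<\hat x$.

\subsection{Conclusive Poisson Learning ($\rho=0$ and $\lambda_0=0$)}

\begin{prop}\label{prop:concl}
Let $\rho=\lambda_0=0$, and let $\varepsilon>0$. For small $\Delta$, there are SSE payoff functions $\wu\ge v_{N,\hat x}-\varepsilon$ and $\wl\le v_1^*+\varepsilon$.
\end{prop}

Now $\hat x=x_1^*$, so reward and punishment vanish together in the limit. Except near $x=0$, we take $\wl=w$. The reward is the larger of $v_{N,a}$ and an equilibrium payoff $y$ of the one-shot game with continuation $w$. The main step is to show that $\delta y\ge w$ near the cutoff, which is what (S) requires.

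\subsection{The Upper Bound under Pure Poisson Learning ($\rho=0$)}

\begin{prop}\label{prop:upper}
Let $\rho=0$ and $\varepsilon>0$. For small $\Delta$, the average payoff in every PBE is at most $v_{N,\hat x}+\varepsilon$.
\end{prop}

Near the most pessimistic state at which anyone experiments, only a lump sum can keep experimentation alive. Adding up the incentive constraints there gives \eqref{eq:phat} as an inequality, which fails beyond $\hat x$.

\section{Concluding Comments}\label{sec:concl}

Outside the conclusive case, condition (M) is never invoked, so pure strategies and public randomization suffice, as in HKR. The equilibria are not the same as theirs, however. Our reward phase may give way to the punishment phase even if nobody has deviated. This has no bearing on the theorem, which is about payoffs.

The absence of bad-news jumps is essential to Lemma \ref{lem:passage}. The argument therefore does not cover the breakdowns model of Keller and Rady (2015), which also lies outside HKR's theorem.

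\appendix
\numberwithin{equation}{section}
\section*{Appendix}

\section{Auxiliary Results}\label{app:aux}

\subsection{Evolution of Beliefs}\label{app:beliefs}

Conditional on $\theta=1$, the likelihood ratio of type 0 to type 1 from observing one arm for a time $t$ has the law of $L_t$. Likelihood ratios of different arms are independent and multiply. By Bayes' rule, a period with $K$ experimenting players thus takes the state from $x$ to a variable distributed as $xL_{K\Delta}$.

If $p_i$ and $x_i$ are the belief and the state in period $i$, then $m(p_i)-s=(m_1-s)\,p_i\,g(x_i)$. Moreover, $\Ex[p_iY]=p\,\Ex[Y\mid\theta=1]$ for any $Y$ determined by the history and the current actions, whenever $p_iY$ is integrable. Player $n$'s normalized payoff is therefore
\[
(1-\delta)\,\Ex\Big[\sum_{i\ge0}\delta^ik_{n,i}\,g(x_i)\ \Big|\ \theta=1\Big].
\]
The same holds after every history. As \eqref{eq:norm} is increasing in $V$, incentives are unchanged.

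For $\gamma\ge1$, we have $\Ex L_t^\gamma=e^{t\psi(\gamma)}$ with
\[
\psi(\gamma)=\frac\rho2\,\gamma(\gamma-1)+\nu\gamma-\lambda_1(1-\beta^\gamma).
\]
This function is convex, with $\psi(1)=0$ and $\psi'(1)=\rho/2+\lambda_1(1-\beta+\beta\ln\beta)>0$. The equation for $\mu_M$ reads $\psi(\gamma_M)=r/M$. Hence $\gamma_M$ is well defined and $1<\gamma_N<\gamma_1$. It also follows that $\E_Kg=g$ and
\begin{equation}\label{eq:harm}
T_Kf_{M,a}=g+\delta^{1-K/M}(f_{M,a}-g)\le f_{M,a}\qquad(0\le K\le M),
\end{equation}
with equality for $K=M$.

If $\rho=0$, conditioning on the number of lump sums gives, for bounded $\phi$,
\begin{equation}\label{eq:exp}
\E_K\phi(x)=e^{-K\lambda_1\Delta}\left[\phi(xe^{K\nu\Delta})+K\lambda_1\Delta\,\phi(\beta xe^{K\nu\Delta})\right]+O(\Delta^2).
\end{equation}
The error is at most $(K\lambda_1\Delta)^2\sup|\phi|$.

\begin{lem}\label{lem:passage}
Let $d$ be a Borel function of at most polynomial growth, and let $z,t_0>0$. If $d\ge0$ on $[0,z]$ and $P_td(z)\ge0$ for all $t\le t_0$, then $P_td\ge0$ on $[0,z]$ for all $t\le t_0$.
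\end{lem}
\begin{pf}
Let $x\le z$ and $\tau=\inf\{t:xL_t\ge z\}$. As $L$ has no upward jumps, $xL_\tau=z$ when $\tau$ is finite. By the strong Markov property,
\[
P_td(x)=\Ex\left[\mathbf 1_{\tau>t}\,d(xL_t)\right]+\Ex\left[\mathbf 1_{\tau\le t}\,P_{t-\tau}d(z)\right].
\]
Both terms are nonnegative.
\end{pf}

\subsection{Payoff Functions}

Let $M\in\{1,N\}$ and $a\in(1,x_M^*]$. The function $f_{M,a}$ is convex, with
\[
f_{M,a}(0)=1,\qquad f_{M,a}(a)=0,\qquad f_{M,a}'(a)=-(\gamma_M-1)(x_M^*-a)/a .
\]
So $v_{M,a}$ is continuous, convex, nonincreasing and positive on $[0,a)$, and $g\le v_{M,a}\le1$. For $a=x_M^*$, we have $f_{M,a}\ge v_M^*$ everywhere. The coefficient $(a-1)a^{-\gamma_M}$ increases strictly in $a$, so $v_{M,a'}<v_{M,a}$ on $(0,a)$ if $a'<a$. The map $a\mapsto v_{M,a}$ is continuous in the supremum norm.

If $\rho=0$, substituting $M\lambda_1\beta^{\gamma_M}=r+M\lambda_1-M\nu\gamma_M$ gives
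\begin{equation}\label{eq:lin}
rg(a)+M\lambda_1v_{M,a}(\beta a)=M\nu(\gamma_M-1)(x_M^*-a).
\end{equation}

\begin{lem}\label{lem:super}
Let $0\le K\le M$. The inequality
\begin{equation}\label{eq:super}
(1-\delta)\frac KM\,g(x)+\delta\E_Kv(x)\le v(x)
\end{equation}
holds for $v=v_M^*$ at all $x$, and it is strict if $K\ge1$ and $x>x_M^*$. If $\rho=0$, it also holds for $v=v_{M,a}$ at all $x\le ae^{-M\nu\Delta}$.
\end{lem}
\begin{pf}
Let $f=f_{M,a}$ and $\xi=1-K/M$. By \eqref{eq:harm} and the inequality $1-\delta^\xi\ge\xi(1-\delta)$,
\[
(1-\delta)\frac KM\,g+\delta\E_Kf-f=-\xi(1-\delta)g-(1-\delta^\xi)(f-g)\le-\xi(1-\delta)f .
\]
Thus \eqref{eq:super} holds for $v=v_{M,a}$ at any $x\le a$ where $\E_Kv(x)\le\E_Kf(x)$. This is the case if $a=x_M^*$. It is also the case if $\rho=0$ and $x\le ae^{-M\nu\Delta}$, since the next state is then at most $a$. Beyond $x_M^*$, the function $v_M^*$ is constant, while the left side of \eqref{eq:super} is nonincreasing, and strictly decreasing if $K\ge1$.
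\end{pf}

Iterating \eqref{eq:super} with $M=N$ shows that $v_N^*$ bounds the average payoff of every strategy profile.

\begin{lem}\label{lem:sub}
Let $1<a<x_M^*$ and $v=v_{M,a}$. As $\Delta\to0$, the ratio $T_Mv(a)/\Delta$ tends to $+\infty$ if $\rho>0$, and to the positive number \eqref{eq:lin} if $\rho=0$. For small $\Delta$, moreover, $T_Mv\ge v$ on $[0,a]$.
\end{lem}
\begin{pf}
For $\rho=0$, the limit follows from \eqref{eq:exp}. For $\rho>0$, convexity gives $v(x)\ge C\max\{a-x,0\}$ with $C=-f_{M,a}'(a)>0$. The event $Z_t\le-\sqrt t$ has a positive probability that does not depend on $t$, and on this event $L_t\le\exp\{\nu t-\sqrt{\rho t}\}$. So $P_tv(a)$ is at least of order $\sqrt t$, whereas $(1-\delta)g(a)=O(\Delta)$.

Now put $d=v-f_{M,a}$. This function vanishes on $[0,a]$, and there $T_Mv-v=\delta P_{M\Delta}d$ by \eqref{eq:harm}. We have just seen that $P_td(a)\ge0$ for all small $t$. Lemma \ref{lem:passage} extends this to $[0,a]$.
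\end{pf}

\begin{lem}\label{lem:single}
The single-agent value $w$ is convex and continuous. It satisfies $w=\max\{0,T_1w\}\le v_1^*$ and $w(0)=1$, and $w\to v_1^*$ uniformly as $\Delta\to0$. In any PBE, after any history with state $x$, each player's continuation payoff is at least $w(x)$.
\end{lem}
\begin{pf}
The function $w$ is the fixed point of the monotone contraction $\phi\mapsto\max\{\delta\phi,T_1\phi\}$ on bounded Borel functions. This operator preserves convexity, and its fixed-point equation is equivalent to $w=\max\{0,T_1w\}$. Lemma \ref{lem:super} gives $w\le v_1^*$. For each $a\in(1,x_1^*)$, Lemma \ref{lem:sub} gives $w\ge v_{1,a}$ for small $\Delta$, which proves convergence. Always playing risky yields $g$, so $g\le w\le1$. Hence $w(0)=1$ and $w$ is continuous at 0; elsewhere, continuity follows from convexity. Finally, a player can secure $w(x)$ by ignoring the others' future results.
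\end{pf}

For $\rho=0$, define on $[x_1^*,x_N^*]$
\[
\Phi(a)=rg(a)+N\lambda_1v_{N,a}(\beta a)-(N-1)\lambda_1v_1^*(\beta a).
\]
If the belief $p$ corresponds to the state $a$, then $j(p)$ corresponds to $\beta a$. Also $\lambda(p)j(p)=\lambda_1p$ and $c(p)=-p(m_1-s)g(a)$. Dividing \eqref{eq:phat} by $\hat p(m_1-s)$ thus turns it into the equation $\Phi=0$.

\begin{lem}\label{lem:thresh}
Let $\rho=0$. Then $\Phi$ has exactly one zero $\hat x$, and is positive to its left and negative to its right. Moreover, $\hat x=x_N^*$ if and only if $\beta x_N^*\ge x_1^*$, and $\hat x=x_1^*$ if and only if $\lambda_0=0$.
\end{lem}
\begin{pf}
By \eqref{eq:lin} with $M=N$,
\[
\Phi(a)=N\nu(\gamma_N-1)(x_N^*-a)-(N-1)\lambda_1v_1^*(\beta a).
\]
So $\Phi$ is concave and $\Phi(x_N^*)\le0$, with equality exactly when $\beta x_N^*\ge x_1^*$. By \eqref{eq:lin} with $M=1$ and $a=x_1^*$,
\[
\Phi(x_1^*)=N\lambda_1(x_1^*-1)(\beta^{\gamma_N}-\beta^{\gamma_1}).
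\]
If $\lambda_0>0$, then $0<\beta<1$, so $\Phi(x_1^*)>0$ and concavity gives the result. If $\lambda_0=0$, then $\Phi(x_1^*)=0$, and $\Phi$ is affine and strictly decreasing.
\end{pf}

\section{Proofs}\label{app:proofs}

\subsection{Main Result (Theorem \ref{thm})}

\begin{pf}[Proof of Theorem \ref{thm}]
Let $\hat p$ be the belief that corresponds to $\hat x$. Part (ii) is then the definition of $\hat x$, and part (iii) is Lemma \ref{lem:thresh}.

For part (i), fix $\varepsilon>0$ and let $\Delta$ be small. Every average PBE payoff is at least $v_1^*-\varepsilon$, by Lemma \ref{lem:single}. It is at most $v_{N,\hat x}+\varepsilon$, by Lemma \ref{lem:super} if $\rho>0$ and by Proposition \ref{prop:upper} if $\rho=0$. By Propositions \ref{prop:main} and \ref{prop:concl}, SSEs come within $\varepsilon$ of $v_1^*$ and of $v_{N,\hat x}$ at every state. Undoing the normalization multiplies these errors by $p(m_1-s)\le m_1-s$, so the convergence is uniform in $p$.
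\end{pf}

\subsection{Construction of Equilibria (Propositions \ref{prop:gen}--\ref{prop:concl})}

\begin{pf}[Proof of Proposition \ref{prop:gen}]
Play is in a reward phase, with promised payoff $y=\wu(x)$, or in a punishment phase, with promised payoff $y=\wl(x)$. Use the first of the three conditions that $y$ satisfies.

Under (R), all play risky. If they all comply, the next public draw selects the reward phase with a probability $\chi$ that solves $y=\chi T_N\wu(x)+(1-\chi)T_N\wl(x)$. Under (S), all play safe, and $\chi$ solves $y=\chi\delta\wu(x)+(1-\chi)\delta\wl(x)$. In both cases, any deviation leads to the punishment phase. Under (M), all play the one-shot equilibrium, and the punishment phase follows whatever happens.

These strategies are measurable and strongly symmetric. Each promise equals the expected current payoff plus the discounted expected next promise. As promises are bounded, they are the actual payoffs. A one-shot deviation yields $\delta\E_{N-1}\wl(x)\le y$ under (R), yields $T_1\wl(x)\le y$ under (S), and is unprofitable under (M). The one-shot deviation principle completes the proof.
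\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: The constraint at the cutoff.}
Here $\hat x>x_1^*$. Choose $a\in(x_1^*,\hat x)$ such that $F=v_{N,a}$ satisfies $F\ge v_{N,\hat x}-\varepsilon$. For $\eta>0$, let
\[
U(x)=(1+\eta)\,v_1^*\big(x/(1+\eta)\big).
\]
This function is nonincreasing, vanishes from $(1+\eta)x_1^*$ on, and tends uniformly to $v_1^*$ as $\eta\to0$. Rescaling the inequality $T_1v_1^*\le v_1^*$ of Lemma \ref{lem:super} gives $(1-\delta)(g+\eta)+\delta\E_1U\le U$. Hence $T_1U\le U$.

Choose $\eta$ and $z$ such that $U\le v_1^*+\varepsilon$ and $(1+\eta)x_1^*<z<a$. If $\rho=0$, then $\Phi(a)>0$, so by taking $\eta$ small and $z$ close to $a$ we can also ensure that
\begin{equation}\label{eq:slack}
rg(a)+N\lambda_1F(\beta a)>(N-1)\lambda_1U(\beta z).
\end{equation}
For small $\Delta$, we then have
\begin{equation}\label{eq:key}
T_NF(a)\ge\delta\E_{N-1}U(z).
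\end{equation}
To see this, divide both sides by $\Delta$. If $\rho=0$, they tend to the two sides of \eqref{eq:slack}, by \eqref{eq:exp}. If $\rho>0$, the left side tends to infinity by Lemma \ref{lem:sub}. The right side stays bounded by Chebyshev's inequality, because $U$ vanishes near $z$ and $L_t$ has mean 1 and variance $O(t)$.

\smallskip
\emph{Step 2: The payoffs.}
Fix $a'\in(z,a)$, let $G=v_{N,a'}$, and define
\[
\wl=\min\{U,G\},\qquad \wu=\mathbf 1_{[0,a)}\,T_NF .
\]
For small $\Delta$, Lemma \ref{lem:sub} gives $\wl\le G\le F\le\wu$. Both functions thus have the bounds claimed in the proposition. Note that $\wl=0$ on $[z,\infty)$.

Since $U(0)>G(0)$, there is $b\in(0,1)$ with $\wl=G$ on $[0,b]$. Since $G<F$ on $[b,z]$, for small $\Delta$
\begin{equation}\label{eq:gap}
G+(1-\delta)z\le F\quad\text{on }[b,z].
\end{equation}

The function $d=f_{N,a'}-\wl$ is continuous, bounded below, nonnegative on $[0,z]$ and positive at $z$. By Fatou's lemma, $P_td(z)>0$ for all small $t$. Lemma \ref{lem:passage} and \eqref{eq:harm} now give, for small $\Delta$,
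\begin{equation}\label{eq:TG}
T_K\wl\le T_Kf_{N,a'}\le G\quad\text{on }[0,z],\qquad 0\le K\le N .
\end{equation}
We draw two conclusions. First, $T_1\wl\le T_1U\le U$ everywhere and $\wl=U$ beyond $z$, so $T_1\wl\le\wl$ everywhere. Second,
\begin{equation}\label{eq:dev}
\delta\E_{N-1}\wl(x)\le G(x)+(1-\delta)(x-1)\qquad\text{for }x\le z .
\end{equation}

\smallskip
\emph{Step 3: The conditions of Proposition \ref{prop:gen}.}
For $x<b$, the number $\wl(x)=G(x)$ satisfies (R). The lower bounds are \eqref{eq:TG} and \eqref{eq:dev}, and the upper bound follows from $G\le F\le T_NF\le T_N\wu$ at $x$.

For $x\ge b$, the number $\wl(x)$ satisfies (S). The lower bounds hold because $\wl\ge0$ and $T_1\wl\le\wl$. On $[b,z]$, \eqref{eq:gap} and $F\le1<z$ give $\wl\le G\le\delta F\le\delta\wu$. Beyond $z$, we have $\wl=0\le\delta\wu$. This also takes care of $\wu(x)$ for $x\ge a$, where $\wu=\wl=0$.

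For $x<a$, the number $\wu(x)=T_NF(x)$ satisfies (R). It lies between $T_N\wl(x)$ and $T_N\wu(x)$ because $\wl\le F\le\wu$. If $x\le z$, then $\delta\E_{N-1}\wl(x)\le F(x)\le\wu(x)$ by \eqref{eq:dev} and \eqref{eq:gap}. If $z<x<a$, monotonicity and \eqref{eq:key} give
\[
\delta\E_{N-1}\wl(x)\le\delta\E_{N-1}U(z)\le T_NF(a)\le T_NF(x).
\]
So Proposition \ref{prop:gen} applies.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:concl}]
Here $\hat x=x_1^*$. With $q=e^{-\lambda_1\Delta}$,
\[
\E_K\phi(x)=(1-q^K)\phi(0)+q^K\phi(x/q^K).
\]
Fix $b\in(0,\min\{1,\varepsilon\})$ and $z\in(1,x_1^*)$. As $\gamma_N<\gamma_1$, we have $v_{N,x_1^*}(z)>v_1^*(z)$. So we can choose $a\in(z,x_1^*)$ such that $F=v_{N,a}$ satisfies $F(z)>v_1^*(z)$ and $F\ge v_{N,\hat x}-\varepsilon$. On $(0,z]$, the ratio $(F-g)/(v_1^*-g)$ is a multiple of the decreasing function $x^{\gamma_N-\gamma_1}$, so $F>v_1^*$ there. By this and Lemmas \ref{lem:sub} and \ref{lem:single}, for small $\Delta$,
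\[
w\le\delta F\ \text{ on }[b,z],\qquad F\le T_NF\ \text{ on }[0,a],\qquad w>0\ \text{ on }[0,a/q^{N-1}].
\]
We also take $\Delta$ so small that $b/q^N\le z$, $\ q(1+\delta)\ge1$ and $\delta qz\ge1$.

\smallskip
\emph{Step 1: A one-shot equilibrium.}
Consider the game in (M) with continuation payoff $w$. Against $K$ experimenting opponents, the advantage of risky over safe is
\[
D_K=T_{K+1}w-\delta\E_Kw=\E_K(T_1w-\delta w).
\]
If $w(x)=0$, then $D_0(x)\le0$. All playing safe is then an equilibrium, with payoff $y(x)=0$.

If $w(x)>0$, then $D_0(x)=(1-\delta)w(x)>0$. Let $\pi(x)$ be the largest $\pi\in[0,1]$ for which $\Ex_\pi D_K(x)\ge0$, where $\Ex_\pi$ averages over a binomial variable $K$ with parameters $N-1$ and $\pi$. By continuity, $\pi(x)$ is upper semicontinuous on $\{w>0\}$, and $\Ex_{\pi(x)}D_K(x)=0$ unless $\pi(x)=1$. Playing risky with probability $\pi(x)$ is thus a symmetric equilibrium, with payoff $y(x)=\Ex_{\pi(x)}T_{K+1}w(x)\le1$.

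For $x\le a$, we have $T_1w=w$ at both $0$ and $x/q^{N-1}$. Hence $D_{N-1}(x)=(1-\delta)\E_{N-1}w(x)\ge0$, and $\pi(x)=1$.

\smallskip
\emph{Step 2: $y\ge w$ everywhere, and $\delta y\ge w$ on $[z,\infty)$.}
We may assume $w(x)>0$, so that $w(x)=T_1w(x)$. Let
\[
I_K(x)=\E_Kw(x)-w(x)=1-q^K+q^Kw(x/q^K)-w(x).
\]
This function vanishes at 0. It is nondecreasing, because $w$ is convex and so its right derivative $w'(x/q^K)-w'(x)$ is nonnegative. Hence $\E_1I_K\ge qI_K\ge0$, and $I_{K+1}=I_1+\E_1I_K\ge I_1$. Omitting the argument $x$, we obtain
\begin{equation}\label{eq:surplus}
y-w=\delta\,\Ex_\pi\E_1I_K\ge q\,\delta\,\Ex_\pi I_K\ge0 .
\end{equation}

If $\pi<1$, safe is also a best reply, so $y=\delta w+\delta\,\Ex_\pi I_K$. Then \eqref{eq:surplus} becomes $(1-q)y\ge(1-q\delta)w$. This implies $\delta y\ge w$, because
\[
\delta(1-q\delta)-(1-q)=(1-\delta)\left[q(1+\delta)-1\right]\ge0 .
\]

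If $\pi=1$ and $x\ge z$, then $w=T_1w$ and $w\le1$ give
\[
\delta I_{N-1}\ge\delta I_1=(1-\delta)(w+x-1)\ge(1-\delta)zw .
\]
By \eqref{eq:surplus}, $\delta(y-w)\ge\delta qz(1-\delta)w\ge(1-\delta)w$. Again $\delta y\ge w$.

\smallskip
\emph{Step 3: The conditions of Proposition \ref{prop:gen}.}
Define
\[
(\wl,\wu)=(F,F)\ \text{ on }[0,b),\qquad (\wl,\wu)=(w,\max\{y,F\})\ \text{ on }[b,\infty).
\]
Then $\wl\le\wu$ and $\wu\ge F$. Also $\wl\le v_1^*+\varepsilon$, since $F\le1\le g+b$ on $[0,b)$.

From $x<b$, the next state lies in $[0,z]$, where $\wl\le F=f_{N,a}$. So $T_K\wl(x)\le F(x)$ for all $K\le N$, by \eqref{eq:harm}. As $g(x)>0$ and $F(x)\le T_N\wu(x)$, the number $F(x)$ satisfies (R).

From $x\ge b$, the next state is 0 or at least $b$, so $\E_K\wl(x)=\E_Kw(x)$. The number $w(x)$ satisfies (S). Indeed, the lower bounds follow from $w=\max\{0,T_1w\}$, and the upper bound holds because $w\le\delta F$ on $[b,z]$ and $w\le\delta y$ beyond $z$. If $\wu(x)=y(x)$, this number satisfies (M). Otherwise $\wu(x)=F(x)>y(x)\ge0$, so $x<a$ and $\pi(x)=1$. Then
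\[
\delta\E_{N-1}w(x)\le T_Nw(x)=y(x)<F(x)\le T_N\wu(x),
\]
which is (R). So Proposition \ref{prop:gen} applies.
\end{pf}

\subsection{The Upper Bound (Proposition \ref{prop:upper})}

\begin{pf}[Proof of Proposition \ref{prop:upper}]
In this proof, a history includes the current public draw. Call a state \emph{active} if some PBE, after some history with that state, has a player experiment with positive probability. No state $x>x_N^*$ is active: by the strict inequality in Lemma \ref{lem:super}, the average payoff there would be negative, contrary to Lemma \ref{lem:single}. Let $z_\Delta\in[\hat x,x_N^*]$ be the supremum of the set consisting of $\hat x$ and all active states. Put
\[
a_\Delta=\min\{x_N^*,\ z_\Delta e^{N\nu\Delta}\}.
\]
By Lemma \ref{lem:super}, $v_{N,a_\Delta}$ satisfies \eqref{eq:super} for all $K$ at every $x\le z_\Delta$. Beyond $z_\Delta$, nobody experiments and payoffs are zero. Iterating \eqref{eq:super} shows that the average continuation payoff in any PBE is at most
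\[
\phi_\Delta=v_{N,a_\Delta}\mathbf 1_{[0,z_\Delta]} .
\]
It therefore suffices to prove that $z_\Delta\to\hat x$.

Take an active state $x$, with a corresponding PBE and history. Let $(k_1,\ldots,k_N)$ be the random action profile chosen there, and let $K=\sum_nk_n$. Player $n$ could draw $k_n$ as prescribed but play safe regardless. On the event $K=0$, this changes nothing. On the event $K\ge1$, it gives him at least $\delta\E_{K-k_n}w(x)$, by Lemma \ref{lem:single}. The equilibrium payoffs, given the action profile, sum to at most $(1-\delta)Kg(x)+\delta N\E_K\phi_\Delta(x)$. None of the $N$ deviations is profitable, and the event $K\ge1$ has positive probability. Summing over players, we conclude that for some $K\in\{1,\ldots,N\}$,
\begin{equation}\label{eq:sum}
(1-\delta)Kg(x)+\delta N\E_K\phi_\Delta(x)\ \ge\ \delta K\E_{K-1}w(x)+\delta(N-K)\E_Kw(x).
\end{equation}

Suppose now that $z_\Delta\to z>\hat x$ along a sequence $\Delta\to0$. Choose active states $x_\Delta\in(z_\Delta e^{-\nu\Delta},z_\Delta]$. Passing to a subsequence, we may assume that \eqref{eq:sum} holds at $x_\Delta$ with a fixed $K$. Eventually $x_\Delta>x_1^*$, so $w$ vanishes on $[x_\Delta,\infty)$. The function $\phi_\Delta$ vanishes at $x_\Delta e^{K\nu\Delta}$. Moreover, $w\to v_1^*$ and $v_{N,a_\Delta}\to v_{N,z}$ uniformly. Hence \eqref{eq:exp} gives
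\begin{align*}
\E_K\phi_\Delta(x_\Delta)&\le K\lambda_1\Delta\,v_{N,z}(\beta z)+o(\Delta),\\
\E_iw(x_\Delta)&=i\lambda_1\Delta\,v_1^*(\beta z)+o(\Delta)\qquad(0\le i\le N).
\end{align*}
Divide \eqref{eq:sum} by $K\Delta$ and let $\Delta\to0$. Since $(K-1)+(N-K)=N-1$, the result is
\[
rg(z)+N\lambda_1v_{N,z}(\beta z)\ge(N-1)\lambda_1v_1^*(\beta z).
\]
That is, $\Phi(z)\ge0$ with $z\in(\hat x,x_N^*]$, which contradicts Lemma \ref{lem:thresh}.
\end{pf}

\section*{References}

\rf {\sc Abreu, D.} (1986): ``Extremal Equilibria of Oligopolistic Supergames,'' {\it Journal of Economic Theory}, {\bf 39}, 191--225.

\rf {\sc Abreu, D., D.\ Pearce} and {\sc E.\ Stacchetti} (1990): ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring,'' {\it Econometrica}, {\bf 58}, 1041--1063.

\rf {\sc Bertoin, J.} (1996): {\it L\'evy Processes}. Cambridge: Cambridge University Press.

\rf {\sc Bolton, P.} and {\sc C.\ Harris} (1999): ``Strategic Experimentation,'' {\it Econometrica}, {\bf 67}, 349--374.

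\rf {\sc Cohen, A.} and {\sc E.\ Solan} (2013): ``Bandit Problems with L\'evy Processes,'' {\it Mathematics of Operations Research}, {\bf 38}, 92--107.

\rf {\sc Cronshaw, M.B.} and {\sc D.G.\ Luenberger} (1994): ``Strongly Symmetric Subgame Perfect Equilibria in Infinitely Repeated Games with Perfect Monitoring and Discounting,'' {\it Games and Economic Behavior}, {\bf 6}, 220--237.

\rf {\sc Heidhues, P., S.\ Rady} and {\sc P.\ Strack} (2015): ``Strategic Experimentation with Private Payoffs,'' {\it Journal of Economic Theory}, {\bf 159}, 531--551.

\rf {\sc H\"orner, J., N.\ Klein} and {\sc S.\ Rady} (2014): ``Strongly Symmetric Equilibria in Bandit Games,'' Cowles Foundation Discussion Paper No.\ 1956.

\rf {\sc H\"orner, J., N.\ Klein} and {\sc S.\ Rady} (2022): ``Overcoming Free-Riding in Bandit Games,'' {\it Review of Economic Studies}, {\bf 89}, 1948--1992; arXiv:1910.08953.

\rf {\sc Keller, G.} and {\sc S.\ Rady} (2010): ``Strategic Experimentation with Poisson Bandits,'' {\it Theoretical Economics}, {\bf 5}, 275--311.

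\rf {\sc Keller, G.} and {\sc S.\ Rady} (2015): ``Breakdowns,'' {\it Theoretical Economics}, {\bf 10}, 175--202.

\rf {\sc Keller, G., S.\ Rady} and {\sc M.\ Cripps} (2005): ``Strategic Experimentation with Exponential Bandits,'' {\it Econometrica}, {\bf 73}, 39--68.

\rf {\sc Peskir, G.} and {\sc A.\ Shiryaev} (2006): {\it Optimal Stopping and Free-Boundary Problems}. Basel: Birkh\"auser.

\end{document}
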